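\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathit{can}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mten}{\otimes_{\mathrm{min}}}
\newcommand{\cten}{\mathbin{\Box}}

\title[Free actions via equivariant isometries]{Free actions of compact
quantum groups via equivariant isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact group $G$ act freely on a compact Hausdorff space~$X$, and let
$u$ be a finite-dimensional unitary representation of~$G$. Then
$u(g)=s(x)^*s(xg)$ for some continuous function $s$ on $X$ with values in
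rectangular matrices. We obtain the same factorization for any $C^*$-free
action of a compact quantum group on a unital $C^*$-algebra, by averaging a
single approximation of $u$ and inverting a matrix close to the identity.
This gives a short proof of the theorem of Baum, De Commer and Hajac that
$C^*$-freeness, the Peter-Weyl-Galois condition and strong monoidality are
equivalent. The proof needs neither Hilbert modules nor the structure theory
of Hopf-Galois extensions. As an application, we write down a strong
connection and projections for the associated modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a compact quantum group $(H,\Delta)$ in the sense of
Woronowicz~\cite{W98} and a unital $C^*$-algebra~$A$. We write $\mten$ for the
minimal $C^*$-tensor product; all other tensor products are algebraic. An
\emph{action} of $(H,\Delta)$ on $A$ is an injective unital $*$-homomorphism
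$\delta\colon A\to A\mten H$ such that
$(\delta\otimes\id)\circ\delta=(\id\otimes\Delta)\circ\delta$ and
$\delta(A)(1\otimes H)$ spans a dense subspace of $A\mten H$.

A \emph{unitary corepresentation} is a unitary matrix $u\in M_n(H)$ with
$\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. The entries of all such
matrices span a dense Hopf $*$-subalgebra $\cO=\cO(H)$ of~$H$, with counit
$\varepsilon$ and antipode~$S$. The \emph{Peter-Weyl subalgebra} and the
\emph{fixed-point subalgebra} of $A$ are
\[
\cP:=\{a\in A\mid\delta(a)\in A\otimes\cO\},\qquad
B:=\{a\in A\mid\delta(a)=a\otimes1\}.
\]
A left $\cO$-comodule $V$ with coaction ${}_V\Delta$ determines the
$B$-bimodule
\[
\cP\cten V:=\{t\in\cP\otimes V\mid
(\delta\otimes\id)(t)=(\id\otimes{}_V\Delta)(t)\}.
\]
Tensor products of comodules carry the diagonal coaction. The conditions to
be compared are the following.

\begin{definition}[\cite{E00}]
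An action is \emph{$C^*$-free} if the elements $(x\otimes1)\delta(y)$, where
$x,y\in A$, span a dense subspace of $A\mten H$.
\end{definition}

\begin{definition}[\cite{BDH}]
An action satisfies the \emph{Peter-Weyl-Galois (PWG) condition} if
\[
\can\colon\cP\otimes_B\cP\longrightarrow\cP\otimes\cO,\qquad
x\otimes y\longmapsto(x\otimes1)\delta(y),
\]
is a bijection.
\end{definition}

\begin{definition}[\cite{BDH}]
An action is \emph{strongly monoidal} if
\begin{align*}
\beta\colon(\cP\cten V)\otimes_B(\cP\cten W)&\longrightarrow
\cP\cten(V\otimes W),\\
\Big(\sum_ia_i\otimes v_i\Big)\otimes\Big(\sum_jb_j\otimes w_j\Big)
&\longmapsto\sum_{i,j}a_ib_j\otimes v_i\otimes w_j,
\end{align*}
is a bijection for every pair of left $\cO$-comodules $V$, $W$.
\end{definition}

Our purpose is to give an elementary proof of:

\begin{theorem}[{Baum, De Commer, Hajac \cite[Theorem~0.4]{BDH}}]\label{main}
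For any action of a compact quantum group on a unital $C^*$-algebra, these
three properties are equivalent:
\begin{enumerate}
\item $C^*$-freeness,
\item the Peter-Weyl-Galois condition,
\item strong monoidality.
\end{enumerate}
\end{theorem}

The difficulty is to turn the approximation in (1) into an identity between
finite sums. We do this by approximating a whole corepresentation matrix $u$
at once. Since $u$ is unitary, any matrix at distance less than $1$ from $u$
is invertible, and one approximation of this quality is enough.

The idea is easiest to see for a compact group $G$ acting on a compact
Hausdorff space~$X$. Given a unitary representation $u\colon G\to U(n)$,
$C^*$-freeness provides continuous functions $a$ and $b$ on~$X$, with values
in rectangular matrices, such that $\|a(x)b(xg)-u(g)\|<1$ for all $x$
and~$g$. Put
\[
t(x):=\int_G b(xg)\,u(g)^*\,\mathrm{d}g .
\]
Then $t(xg)=t(x)u(g)$ and $\|a(x)t(x)-I_n\|<1$. So $t(x)$ is injective, and
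$s:=t(t^*t)^{-1/2}$ is an equivariant map from $X$ to a Stiefel manifold. Now
$u(g)=s(x)^*s(xg)$ holds exactly. The same steps work for quantum groups, and
the rows of $s$ give a formula for the inverse of~$\beta$.

The proof in \cite{BDH} rests on the theorem of De Commer and Yamashita that
the isotypical components of a $C^*$-free action are finitely generated
projective $B$-modules \cite[Theorem~1.2]{DY13}. That theorem is obtained from
a Pimsner-Popa estimate and the adjointability of Galois maps between Hilbert
modules. The proof in \cite{BDH} continues with a closed-range argument, and
then quotes results of Schneider \cite{S90}, Schauenburg and others for the
injectivity of $\can$ and for strong monoidality. Related accounts in terms of
Hilbert modules are \cite[Section~7]{DC17} and \cite[Proposition~1.3]{NY18}.

The work closest to ours is that of Schwieger and Wagner \cite{SW17}. The
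matrices $s$ are the adjoints of their equivariant coisometries
\cite[Lemma~3.3]{SW17}, and they observe that the surjectivity of $\beta$
follows from the existence of these. They construct the coisometries from a
saturation condition, using that a dense ideal in a unital $C^*$-algebra
contains the unit. To get from $C^*$-freeness to saturation, however, they
appeal to \cite{DY13}; see \cite[Theorem~3.2]{SW17}. Chirvasitu and Passer
use the Haar state to deduce from $C^*$-freeness that
$1\in\overline{A_\rho^*A_\rho}$ for each isotypical component $A_\rho$
\cite[proof of Proposition~2.1]{CP}. This scalar condition cannot replace the
matrix identity $s^*s=I_n$, as it also holds for the non-free action of
$SO(3)$ on the two-sphere.

Thus the contribution here is the direct passage from $C^*$-freeness to $s$
(Lemma~\ref{isometry}), and the self-contained proof of Theorem~\ref{main}
that results. The individual devices are old. Averaging with the Haar state
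is the usual way to produce intertwiners \cite{W98}, and our formula for
$\beta^{-1}$ is a dual-basis computation of the kind common in Hopf-Galois
theory. Recovering $\can$ from $\beta$ by taking $V=W=\cO$ is done as in
\cite[Section~2]{BDH}, which follows Ulbrich \cite{U89} and
Schauenburg~\cite{S04}.

Section~\ref{sec1} constructs the matrices $s$ and contains the analytic part
of the argument. Section~\ref{sec2} deduces Theorem~\ref{main}. In
Section~\ref{sec3}, we read off from $s$ a strong connection and the
projectivity of the associated modules.

\section{$C^*$-freeness and equivariant isometries}\label{sec1}

Besides the density of the Hopf $*$-algebra $\cO$ in $H$, the proof uses two
textbook facts about compact quantum groups (see \cite{W98} and
\cite[Chapter~11]{KS97}).
\begin{itemize}
\item[(F1)] There is a state $\varphi$ on $H$, the Haar state, with
$(\id\otimes\varphi)(\Delta(h))=\varphi(h)1$ for all $h\in H$.
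\item[(F2)] Every left $\cO$-comodule is a direct sum of finite-dimensional
ones. Each of the latter has a basis $(e_i)$ in which the coaction is
$e_i\mapsto\sum_ju_{ij}\otimes e_j$ for a unitary corepresentation~$u$.
\end{itemize}

We regard $A$ and $H$ as the commuting subalgebras $A\otimes1$ and
$1\otimes H$ of $A\mten H$, and we apply linear maps to matrices entry by
entry. For example, if $s\in M_{m\times n}(A)$ and $u\in M_n(H)$, then
$\delta(s)=su$ means that $\delta(s_{kj})=\sum_is_{ki}\otimes u_{ij}$. The
slice map
\[
E:=\id\otimes\varphi\colon A\mten H\longrightarrow A
\]
is $A$-linear, unital and completely positive. In particular, it is
contractive on matrices.

\begin{lemma}\label{average}
Let $u\in M_n(H)$ be a unitary corepresentation and $y\in M_{m\times n}(A)$.
Then $t:=E(\delta(y)u^*)$ satisfies $\delta(t)=tu$.
\end{lemma}

\begin{proof}
Put $z:=\delta(y)u^*$, so that $\delta(y)=zu$. Let $u_2$ and $u_3$ be the
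copies of $u$ in the second and third legs of $A\mten H\mten H$.
Coassociativity applied to $y$ reads
$(\delta\otimes\id)(z)\,u_3=(\id\otimes\Delta)(z)\,u_2u_3$. Cancelling the
unitary $u_3$ gives
\[
(\delta\otimes\id)(z)=(\id\otimes\Delta)(z)\,u_2 .
\]
Apply $\id\otimes\id\otimes\varphi$. The left-hand side becomes
$\delta(E(z))$. By (F1), the right-hand side becomes $E(z)u$.
\end{proof}

\begin{lemma}\label{isometry}
Assume that $\delta$ is $C^*$-free, and let $u\in M_n(H)$ be a unitary
corepresentation. Then, for some $m$, there is $s\in M_{m\times n}(A)$ such
that
\begin{equation}\label{s}
\delta(s)=su\qquad\text{and}\qquad s^*s=I_n .
\end{equation}
\end{lemma}

\begin{proof}
Consider all products $x\delta(y)$ with $x\in M_{n\times m}(A)$,
$y\in M_{m\times n}(A)$ and $m$ arbitrary. They include every matrix with one
entry of the form $(a\otimes1)\delta(b)$ and zeros elsewhere. They are also
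closed under addition, because
\[
x\delta(y)+x'\delta(y')=\begin{pmatrix}x&x'\end{pmatrix}
\delta\begin{pmatrix}y\\y'\end{pmatrix}.
\]
By $C^*$-freeness, they are therefore dense in $M_n(A\mten H)$. Choose $x$ and
$y$ with $\|x\delta(y)-u\|<1$, and put $t:=E(\delta(y)u^*)$. Then
\[
\|xt-I_n\|=\big\|E\big((x\delta(y)-u)u^*\big)\big\|
\le\|x\delta(y)-u\|<1 .
\]
Hence $xt$ is invertible in $M_n(A)$, and $c:=(xt)^{-1}x$ satisfies $ct=I_n$.
From $I_n=t^*c^*ct\le\|c\|^2t^*t$ we see that $q:=t^*t$ is invertible.

By Lemma~\ref{average}, $\delta(t)=tu$, so $\delta(q)=u^*qu$. Both $\delta$
and $u^*(\,\cdot\,)u$ are unital $*$-homomorphisms
$M_n(A)\to M_n(A\mten H)$, so they commute with the continuous functional
calculus. Thus $\delta(q^{-1/2})=u^*q^{-1/2}u$, and $s:=tq^{-1/2}$
satisfies~\eqref{s}.
\end{proof}

\section{Equivalence of $C^*$-freeness, strong monoidality and
Peter-Weyl-Galois}\label{sec2}

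We first recall why $\delta$ makes $\cP$ a right $\cO$-comodule. For
$a\in\cP$, write $\delta(a)=\sum_ia_i\otimes h_i$ with linearly independent
$h_i\in\cO$. Coassociativity gives
$\sum_i\delta(a_i)\otimes h_i=\sum_ia_i\otimes\Delta(h_i)\in
A\otimes\cO\otimes\cO$, so each $a_i$ lies in~$\cP$. Applying $\varepsilon$
to the last leg gives $\delta(\sum_i\varepsilon(h_i)a_i)=\delta(a)$. As
$\delta$ is injective, $(\id\otimes\varepsilon)(\delta(a))=a$.

We prove Theorem~\ref{main} in the order
$(2)\Rightarrow(1)\Rightarrow(3)\Rightarrow(2)$.

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
The span of $(A\otimes1)\delta(A)$ is a left $A$-module. It contains
$1\otimes\cO$ because $\can$ is surjective. Hence it contains $A\otimes\cO$,
which is dense in $A\mten H$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
The map $\beta$ is compatible with direct sums in $V$ and in~$W$. By (F2), we
may therefore assume that $V$ and $W$ have bases $(e_i)_{i=1}^r$ and
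$(f_k)_{k=1}^n$ in which their coactions are given by unitary
corepresentations $v$ and $u$, respectively. Write $\sum_ia_i\otimes e_i$ as a
column, $\sum_kb_k\otimes f_k$ as a row, and
$\sum_{i,k}z_{ik}\otimes e_i\otimes f_k$ as a matrix. With $v^{\mathsf T}$
denoting the transpose of~$v$, the definition of the cotensor product becomes
\begin{align*}
\cP\cten V&=\{a\in M_{r\times1}(A)\mid\delta(a)=v^{\mathsf T}a\},\\
\cP\cten W&=\{b\in M_{1\times n}(A)\mid\delta(b)=bu\},\\
\cP\cten(V\otimes W)&=\{z\in M_{r\times n}(A)\mid\delta(z)=v^{\mathsf T}zu\}.
\end{align*}
(Each of these equations forces the entries to lie in~$\cP$. The last one
reads $\delta(z_{jl})=\sum_{i,k}z_{ik}\otimes v_{ij}u_{kl}$.) In this
notation, $\beta(a\otimes b)$ is the matrix product~$ab$.

Take $s$ as in Lemma~\ref{isometry}, and let $s_1,\dots,s_m$ be its rows. By
\eqref{s},
\[
s_k\in\cP\cten W,\qquad\delta(s_k^*)=u^*s_k^*,\qquad\sum_ks_k^*s_k=I_n .
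\]
Since $uu^*=I_n$, it follows that $zs_k^*\in\cP\cten V$ for all
$z\in\cP\cten(V\otimes W)$, and that $bs_k^*\in B$ for all $b\in\cP\cten W$.
So we can define
\[
\gamma\colon\cP\cten(V\otimes W)\longrightarrow
(\cP\cten V)\otimes_B(\cP\cten W),\qquad
\gamma(z):=\sum_kzs_k^*\otimes s_k .
\]
This map is inverse to $\beta$. Indeed,
$\beta(\gamma(z))=z\sum_ks_k^*s_k=z$, and
\[
\gamma(\beta(a\otimes b))=\sum_ka(bs_k^*)\otimes s_k
=a\otimes\sum_k(bs_k^*)s_k=a\otimes b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Take $V=W=\cO$ with the coaction $\Delta$. The $B$-bimodule map
$\delta\colon\cP\to\cP\cten\cO$ is bijective: it is injective, and applying
$\varepsilon$ to the last leg of
$(\delta\otimes\id)(t)=(\id\otimes\Delta)(t)$ shows that
$t=\delta((\id\otimes\varepsilon)(t))$ for every $t\in\cP\cten\cO$.

Using Sweedler's notation, define $T\colon\cO\otimes\cO\to\cO\otimes\cO$ by
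$T(g\otimes h):=gh_{(1)}\otimes h_{(2)}$. It has the inverse
$g\otimes h\mapsto gS(h_{(1)})\otimes h_{(2)}$. It also intertwines the
diagonal coaction with the coaction $\Delta\otimes\id$, since both composites
send $g\otimes h$ to $g_{(1)}h_{(1)}\otimes g_{(2)}h_{(2)}\otimes h_{(3)}$.
Hence $\id\otimes T$ maps $\cP\cten(\cO\otimes\cO)$ bijectively onto
$(\cP\cten\cO)\otimes\cO$. Finally,
\[
(\delta\otimes\id)\circ\can=(\id\otimes T)\circ\beta\circ(\delta\otimes_B\delta)
\colon\ \cP\otimes_B\cP\longrightarrow(\cP\cten\cO)\otimes\cO,
\]
as both sides send $x\otimes y$ to
$x_{(0)}y_{(0)}\otimes x_{(1)}y_{(1)}\otimes y_{(2)}$. All maps here other
than $\can$ are bijective, so $\can$ is bijective too.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Application: strong connections and associated modules}\label{sec3}

It is known that a $C^*$-free action admits a strong connection \cite{BDH} and
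has finitely generated projective associated modules \cite{DY13,BDH}. Both
facts can be read off from Lemma~\ref{isometry}.

A \emph{strong connection} \cite{H96,BH04} is a unital linear map
$\ell\colon\cO\to\cP\otimes\cP$ such that
\[
(\id\otimes\delta)\circ\ell=(\ell\otimes\id)\circ\Delta,\qquad
(\lambda\otimes\id)\circ\ell=(\id\otimes\ell)\circ\Delta,\qquad
\can([\ell(h)])=1\otimes h .
\]
Here $\lambda(x):=S^{-1}(x_{(1)})\otimes x_{(0)}$, and $[\,\cdot\,]$ denotes
the class in $\cP\otimes_B\cP$. Choose one unitary corepresentation $u$ from
each irreducible class. Their entries form a basis of~$\cO$, and
$S(u_{ij})=u_{ji}^*$ \cite{W98}.

\begin{corollary}
Assume that $\delta$ is $C^*$-free. For each chosen $u$, take $s$ as in
\eqref{s}, with $s=1$ for $u=1$. Then
\[
\ell(u_{ij}):=\sum_ks_{ki}^*\otimes s_{kj}
\]
defines a strong connection, and $\can^{-1}(x\otimes h)=[(x\otimes1)\ell(h)]$.
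\end{corollary}

\begin{proof}
The equation $\delta(s)=su$ gives
$\delta(s_{kj})=\sum_ls_{kl}\otimes u_{lj}$ and
$\lambda(s_{ki}^*)=\sum_lu_{il}\otimes s_{kl}^*$, which imply the first two
conditions. The third is $s^*\delta(s)=u$. The formula for $\can^{-1}$ follows
because $\can$ is left $\cP$-linear.
\end{proof}

\begin{corollary}
Assume that $\delta$ is $C^*$-free. Let $W$ be the left comodule given by a
unitary corepresentation $u$, and take $s$ as in \eqref{s}. Then $p:=ss^*$ is
a projection in $M_m(B)$, and $\cP\cten W\cong B^mp$ as left $B$-modules.
\end{corollary}

\begin{proof}
By \eqref{s}, $p$ is a projection and $\delta(p)=suu^*s^*=p$. In the row
notation of Section~\ref{sec2}, the maps $b\mapsto bs^*$ and $c\mapsto cs$ are
left $B$-linear and mutually inverse.
\end{proof}

\end{document}
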